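\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\sX}{\mathsf X}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\Sp}[1]{S^{\otimes #1}}
\newcommand{\res}[1]{_{\upharpoonright #1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The multi-marginal monotonicity principle via Doob's inequality}
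\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotonicity principle of Beiglb\"ock, Cox and Huesmann states that an optimal solution of the multi-marginal Skorokhod embedding problem is supported by a set of paths without stop-go pairs. We give a short, self-contained proof for Borel costs, including secondary and higher order optimisation.

The proof rests on an alternative between null sets and dominated mixtures of conditioned Wiener measures, which we obtain from Doob's maximal inequality. It shows at the same time that no rearrangement of the futures of finitely many typical paths lowers the cost. This also gives the stronger form of the principle in terms of colour swaps.
\end{abstract}
\maketitle

\section{Introduction}

Skorokhod's embedding problem asks for a stopping time at which Brownian motion has a prescribed law; see the surveys \cite{Ob04,Ho11}. In its multi-marginal form, one is given centred probabilities $\mu_0,\dots,\mu_n$ on $\R$ with finite second moments, increasing in convex order, and a Brownian motion $B$ with $B_0\sim\mu_0$. One looks for stopping times $\tau_1\le\dots\le\tau_n$ such that
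\begin{equation}\label{MSEP}\tag{MSEP}
B_{\tau_i}\sim\mu_i\quad(1\le i\le n),\qquad \E[\tau_n]<\infty .
\end{equation}

Beiglb\"ock, Cox and Huesmann \cite{BCH20} proved that solutions which minimise a given cost obey a \emph{monotonicity principle}: after a null set is discarded, it never pays to exchange the roles of a running path and a stopped path at the same level. From this they derived multi-marginal versions of the Root, Rost and Az\'ema--Yor embeddings, among others. The principle is hard to prove because a single path has probability zero, and because the conclusion must hold at all of the uncountably many times at which a path is running. This article gives a simpler proof.

\subsection*{Maximal inequality approach}
Let $\xi$ be the joint law of the Brownian motion and an optimal family of stopping times. For a sample point $x$ and a time $s$, let $\xi_{x,s}$ be this law conditioned on the history of $x$ up to $s$. Call a pair $(x,s),(x',t)$ bad if $\xi_{x,s}+\xi_{x',t}$ can be replaced by a cheaper measure without disturbing the linear constraints of the problem. A stop-go pair gives rise to a bad pair.

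Suppose that some non-zero mixture of such bad sums lies below $\xi$. Subtracting it and adding the mixture of the replacements gives a better solution, which is impossible. Proposition~\ref{prop:alt} says that if no such mixture exists, then a single null set contains $x$ or $x'$ for every bad pair. This is the monotonicity principle.

The proposition is proved like the classical theorem on sets that are null for all couplings, with Doob's inequality in the place of Markov's. The filtration enters that proof only through this inequality. Since the proposition delivers a dominated measure, the competing solution is obtained by one subtraction and one addition. We need no joinings and no duality theory for the embedding problem, and we invoke no capacitability or section theorem. Apart from standard measure theory and martingale theory, we use Mazur's lemma, the Hahn--Banach theorem, and two textbook facts which are stated in Section~\ref{sec:stop}.

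\subsection*{Related Work}
\begin{itemize}
\item \textbf{The original proofs.}
The principle for one marginal is due to Beiglb\"ock, Cox and Huesmann \cite{BCH17}, who formalised a path swapping heuristic of Hobson \cite{Ho11}. They first show that no joining of stopping times charges the stop-go pairs. They then pass to a pointwise statement by a filtered Kellerer lemma \cite[Proposition~5.9]{BCH17}, whose proof uses duality and Choquet's capacitability theorem. The multi-marginal proof \cite{BCH20} relies on that lemma and adds a theory of conditional randomised multi-stopping times and colour swaps. We keep from these papers the idea of conditioning the optimiser on a history and then perturbing it. A variant for constraints on the law of the stopping time is given in \cite{BEES18}.

\item \textbf{Proofs by duality.}
Guo, Tan and Touzi \cite{GTT16} reprove the one-marginal principle, for a pathwise notion of stop-go pair, assuming that there is no duality gap. They use an extension of the optional section theorem. Like them, we regard a solution as a law on pairs of paths and times. Beiglb\"ock, Nutz and Stebegg \cite{BNS22} develop the duality theory for measurable rewards and obtain a different description of the support.

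\item \textbf{Competitors.}
Comparing a small piece of an optimiser with all measures that have the same constraint integrals is the method of Beiglb\"ock and Juillet \cite{BJ16} and Beiglb\"ock and Griessler \cite{BG19}; see also \cite{BGMS09}. Their pieces are finitely supported. Theorem~\ref{thm:general} is an analogue in which point masses are replaced by conditional laws.

\item \textbf{Null sets in product spaces.}
Without a filtration, Proposition~\ref{prop:alt} is a theorem of Kellerer \cite{Ke84}; see also Haydon and Shulman \cite{HS96}. The set function $c$ in our proof and its continuity from below come from this circle of ideas, and the compactness step is the usual one behind Choquet's theorem. A related duality between exceptional families of measures and their mixtures is due to Ambrosio, Di Marino and Savar\'e \cite{ADS15}. What we add is the use of the maximal inequality, which makes the classical argument work unchanged in continuous time.
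\end{itemize}

\subsection{Outline of the Paper}
Section~\ref{sec:main} states the monotonicity principle. Section~\ref{sec:stop} represents families of stopping times on a product space, and Section~\ref{sec:comp} lists the linear constraints and checks that swaps preserve them. The proof is completed in Section~\ref{sec:mon}. Section~\ref{sec:rel} derives the stronger version from \cite[Section~5]{BCH20} and is not needed for Theorem~\ref{thm:main}.

\subsection{Frequently used notation}
\begin{itemize}
\item We write $\lambda(F)=\int F\,d\lambda$. The finite Borel measures on a Polish space $E$ form a Polish space $\mathcal M(E)$ under weak convergence.
\item $C$ is the space of continuous paths $\R_+\to\R$ with locally uniform convergence, $C_0$ is the subspace of paths starting at $0$, and $\W$ is Wiener measure.
\item $\omega\res s$ is the restriction of $\omega$ to $[0,s]$, and $\theta_s\omega=\omega(s+\cdot)-\omega(s)$. For $f\in C([0,s])$ and $w\in C_0$, the path $f\oplus w$ equals $f$ on $[0,s]$ and $f(s)+w(\cdot-s)$ afterwards.
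\item $\Sp i=\{(f,s_1,\dots,s_i):0\le s_1\le\dots\le s_i<\infty,\ f\in C([0,s_i])\}$. It is Polish when $f$ is identified with $f(\cdot\wedge s_i)\in C$. We put $\Sp0=\R$ and $s_0=0$.
\item $\X=C\times\{(s_1,\dots,s_n):0\le s_1\le\dots\le s_n\le\infty\}$, with coordinates $Y$ and $T=(T_1,\dots,T_n)$. We put $T_0=0$, $Y_\infty=0$ and $T\wedge q=(T_j\wedge q)_j$.
\item $r_i=(Y\res{T_i},T_1,\dots,T_i)$ is a continuous map from $\{T_n<\infty\}$ to $\Sp i$. A function on $\Sp n$ is regarded as a function on $\X$ through $r_n$, with value $0$ on $\{T_n=\infty\}$.
\item $\prec$ is the strict lexicographic order on $(-\infty,\infty]^d$. For $\gamma=(\gamma_1,\dots,\gamma_d)$ we write $|\gamma|=\sum_p|\gamma_p|$ and $\gamma^-=\sum_p\gamma_p^-$.
\end{itemize}

\section{Main Results}\label{sec:main}

As in \cite{BCH20}, we work on a stochastic basis which carries an $(\F_t)$-Brownian motion $B$ with $B_0\sim\mu_0$ and an $\F_0$-measurable uniform random variable independent of $B$. Let $\gamma=(\gamma_1,\dots,\gamma_d):\Sp n\to\R^d$ be Borel. We consider the problem
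\begin{equation}\label{Opt}\tag{OptMSEP}
\text{minimise $\E[\gamma(B,\tau)]$ lexicographically over all solutions $\tau$ of \eqref{MSEP}.}
\end{equation}
Thus one minimises $\E[\gamma_1]$, then $\E[\gamma_2]$ among the minimisers, and so on. The problem is \emph{well posed} if $\E[\gamma^-(B,\tau)]<\infty$ for every solution and the optimal value lies in $\R^d$.

Let $W$ be a Brownian motion started at $0$. For $a=(f,s_1,\dots,s_{i-1},s)\in\Sp i$ and stopping times $\sigma_i\le\dots\le\sigma_n$, we denote by $[a,\sigma]$ the law on $\X$ of
\[
(f\oplus W,\ s_1,\dots,s_{i-1},\ s+\sigma_i,\dots,s+\sigma_n).
\]
Given a second family $0=\tau_i\le\dots\le\tau_n$, put $\tau_{n+1}=\infty$ and
\begin{equation}\label{eq:swap}
J=\min\{j\ge i:\tau_{j+1}\ge\sigma_j\},\qquad
(\tilde\sigma_j,\tilde\tau_j)=
\begin{cases}(\tau_j,\sigma_j)&\text{if } j\le J,\\ (\sigma_j,\tau_j)&\text{if } j>J.\end{cases}
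\end{equation}
These are stopping times, because the event $\{j\le J\}=\bigcap_{i\le l<j}\{\tau_{l+1}<\sigma_l\}$ is known at time $\sigma_j\wedge\tau_j$. Both families are increasing, because $\tau_J\le\sigma_J\le\tau_{J+1}$.

\begin{definition}\label{def:SG}
Let $a=(f,s_1,\dots,s_{i-1},s)$ and $b=(g,t_1,\dots,t_{i-1},t)$ belong to $\Sp i$. We call $(a,b)$ an \emph{$i$-th stop-go pair}, and write $(a,b)\in\SG_i$, if $f(s)=g(t)$ and
\begin{equation}\label{eq:SG}
\big([a,\sigma]+[b,\tau]\big)(\gamma)\ \succ\ \big([a,\tilde\sigma]+[b,\tilde\tau]\big)(\gamma)
\end{equation}
for all families $\sigma,\tau$ as above with the following properties: they are stopping times of the natural filtration of $W$; $\E[\sigma_i]>0$ and $\E[\sigma_n+\tau_n]<\infty$; the measure on the left integrates $|\gamma|$; and the measure on the right integrates $\gamma^-$.
\end{definition}

\begin{definition}
For $\Gamma_i\subseteq\Sp i$ let
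\[
\Gamma_i^<=\{(g\res s,s_1,\dots,s_{i-1},s):(g,s_1,\dots,s_{i-1},t)\in\Gamma_i,\ s_{i-1}\le s<t\}.
\]
A family $(\Gamma_1,\dots,\Gamma_n)$ is \emph{consistent} if for $i\ge2$ the map $(f,s_1,\dots,s_i)\mapsto(f\res{s_{i-1}},s_1,\dots,s_{i-1})$ sends $\Gamma_i$ into $\Gamma_{i-1}$. It is \emph{$\gamma$-monotone} if it is consistent and $\SG_i\cap(\Gamma_i^<\times\Gamma_i)=\emptyset$ for all $i$. It \emph{supports} $\hat\tau$ if $r_i(B,\hat\tau)\in\Gamma_i$ almost surely for all $i$.
\end{definition}

\begin{theorem}[Monotonicity principle]\label{thm:main}
Let $\gamma$ be Borel, let \eqref{Opt} be well posed, and let $\hat\tau$ be an optimiser. Then $\hat\tau$ is supported by a $\gamma$-monotone family of Borel sets.
\end{theorem}

For $d=2$, the set $\SG_i$ contains the secondary stop-go pairs $\SG_{2,i}$ of \cite{BCH20}, whether or not the filtration of $W$ is augmented in their definition. So we obtain \cite[Theorem~2.4]{BCH20}. General $d$ gives the extension described in \cite[Remark~2.5]{BCH20}.

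\begin{remark}
Finiteness of the secondary value is also used in \cite{BCH20}, and it is not enough that some non-optimal solution has finite cost. Take $n=1$, $\mu_0=\delta_0$ and $\mu_1=N(0,1)$. Let $\gamma_1(f,s)$ be the indicator of $\{\max|f|<1/2\}$, and let $\gamma_2(f,s)=e^{s^2}$. The solution $\tau\equiv1$ has finite cost. The minimisers for $\gamma_1$ are the solutions with $\tau\ge H$, where $H$ is the exit time of $(-1/2,1/2)$. All of them have $\E[\gamma_2]=\infty$, so all are optimal. By the argument of \cite[Theorem~2.1]{BCH17}, a monotone support would make each of them the first hitting time of a barrier after $H$. This is false for the randomised ones.
\end{remark}

\section{Stopping Times on a Product Space}\label{sec:stop}

For a Polish space $\sX$ with a probability $m$, let
\[
\Omega=\sX\times C_0,\qquad \P=m\otimes\W .
\]
Points of $\Omega$ are written $x=(y,\omega)$. The $\sigma$-field $\G_t$ is generated by $y$ and $\omega\res t$, without augmentation, and stopping times of $(\G_t)$ are called \emph{raw}. If $x,x'$ have the same $y$ and the same $\omega\res t$, then $\G_t$ does not separate them. Hence every raw stopping time $\rho$ satisfies
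\begin{equation}\label{eq:raw}
\rho(x)=\rho(x')\le t\qquad\text{or}\qquad \rho(x)\wedge\rho(x')>t .
\end{equation}

We quote two textbook facts.
\begin{itemize}
\item[(F1)] Every stopping time of the usual augmentation of $(\G_t)$ is almost surely equal to a raw one. Indeed, in a Brownian filtration with an independent initial variable every stopping time is predictable \cite[Chapter~25]{Ka02}, and predictable times have raw versions \cite[Theorem~IV.78]{DM78}.
\item[(F2)] Let $Z$ be a Borel subset of a Polish space, with a Borel map from $Z$ to a Polish space. Then some complete separable metric on $Z$ generates the same Borel sets and makes the map continuous \cite[Theorems~13.1 and 13.11]{Kec95}.
\end{itemize}

The next lemma is the familiar construction by conditional quantiles; compare \cite[Lemma~3.10]{BCH20}.

\begin{lemma}\label{lem:rep}
Let $\eta$, $W$ and $0\le T_1\le\dots\le T_n$ be random elements of $\sX$, $C_0$ and $[0,\infty]$, with $\eta\sim m$. Assume that for each $q\in\Q_+$ the path $\theta_qW$ has law $\W$ and is independent of $(\eta,W_{\cdot\wedge q},T\wedge q)$. Equip $([0,1]^n\times\sX)\times C_0$ with the product of Lebesgue measure, $m$ and $\W$. On this space there are raw stopping times $\rho_1\le\dots\le\rho_n$ such that $(y,\omega,\rho(u,y,\omega))$ has the law of $(\eta,W,T)$.
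\end{lemma}

\begin{proof}
Write $T_{<j}=(T_1,\dots,T_{j-1})$. The event $\{T_j<q\}$ is determined by $T\wedge q$. By the independence assumption there is a Borel function $F_{j,q}$ with
\[
\Pr(T_j<q\mid \eta,W,T_{<j}\wedge q)=F_{j,q}(\eta,W_{\cdot\wedge q},T_{<j}\wedge q).
\]
The left side is unchanged if we condition on $T_{<j}$ instead of $T_{<j}\wedge q$. Indeed, the two vectors agree on $\{T_{j-1}<q\}$, and off this event both conditional probabilities vanish. Define recursively
\[
\rho_j=\inf\{q\in\Q_+:F_{j,q}(y,\omega_{\cdot\wedge q},\rho_{<j}\wedge q)>u_j\}.
\]
Then $\{\rho_j<t\}=\bigcup_{q<t}\{F_{j,q}>u_j\}$, and by induction on $j$ this event belongs to $\G_t$. Since $u_j$ is independent of $(y,\omega,\rho_{<j})$, the conditional probability of the event given these variables is $\sup_{q<t}F_{j,q}$. The same expression gives the conditional probability of $\{T_j<t\}$. By induction, the joint laws agree.

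Finally, use (F1) to pass to raw versions, and replace $\rho_j$ by $\rho_1\vee\dots\vee\rho_j$. Both changes affect only a null set.
\end{proof}

For $x=(y,\omega)\in\Omega$ and $s\ge0$, let $\P_{x,s}$ be the law of $(y,\omega\res s\oplus w)$ when $w\sim\W$. If $\psi\in C_b(\Omega)$, then $(x,s)\mapsto\P_{x,s}(\psi)$ is continuous by dominated convergence. It is also a version of the conditional expectation of $\psi$ given $\G_s$, so it is a continuous martingale (cf.\ \cite[Proposition~3.5]{BCH17}). For $\psi\ge0$ and $\eps>0$, Doob's inequality gives
\begin{equation}\label{eq:doob}
\P\Big(\Big\{x:\sup_{s\ge0}\P_{x,s}(\psi)>\P(\psi)/\eps\Big\}\Big)\le\eps .
\end{equation}
This includes the case $\P(\psi)=0$, in which the martingale vanishes almost surely.

\section{Competitors and Swaps}\label{sec:comp}

Let $\T$ be the countable family consisting of the following functions on $\X$:
\begin{align}
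&1,\qquad T_n,\qquad \phi(Y_{T_j}) &&(0\le j\le n),\label{T1}\\
&\phi(Y_{\cdot\wedge q},T\wedge q)\,\big(\psi(\theta_qY)-\W(\psi)\big) &&(q\in\Q_+).\label{T2}
\end{align}
Here $\phi$ and $\psi$ run through the indicators of fixed countable algebras which generate the Borel sets of their respective domains.

\begin{definition}
Let $\lambda,\lambda'\in\mathcal M(\X)$. We call $\lambda'$ a \emph{competitor} of $\lambda$ if $\lambda'(F)=\lambda(F)$ for all $F\in\T$. We call $\lambda$ \emph{unimprovable} if $\lambda(T_n+|\gamma|)<\infty$ and every competitor $\lambda'$ satisfies $\lambda'(\gamma^-)<\infty$ and $\lambda'(\gamma)\succeq\lambda(\gamma)$.
\end{definition}

\begin{lemma}\label{lem:sol}
Let $\xi$ be the law of $(B,\hat\tau)$ for a solution $\hat\tau$ of \eqref{MSEP}. Then every competitor $\xi'$ of $\xi$ is the law of $(B,\tau)$ for some solution $\tau$.
\end{lemma}

\begin{proof}
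The functions \eqref{T2} have integral zero under $\xi$, because $\hat\tau\wedge q$ is $\F_q$-measurable. Hence they have integral zero under the probability $\xi'$. By the monotone class theorem, $(Y_0,\theta_0Y,T)$ satisfies the hypothesis of Lemma~\ref{lem:rep} under $\xi'$, and $Y_0\sim\mu_0$ by \eqref{T1}. Let $\rho$ be the resulting stopping times. Split the uniform variable of our basis into a uniform element $U$ of $[0,1]^n$, and set $\tau=\rho(U,B_0,\theta_0B)$. These are $(\F_t)$-stopping times with $(B,\tau)\sim\xi'$, and they solve \eqref{MSEP} by \eqref{T1}.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $a=(f,s_1,\dots,s_{i-1},s)$ and $b=(g,t_1,\dots,t_{i-1},t)$ satisfy $f(s)=g(t)$. Let $\sigma,\tau,\sigma',\tau'$ be increasing families of stopping times, indexed by $i,\dots,n$, of a filtration in which $W$ is a Brownian motion. If $\{\sigma'_j,\tau'_j\}=\{\sigma_j,\tau_j\}$ pathwise for every $j$, then $[a,\sigma']+[b,\tau']$ is a competitor of $[a,\sigma]+[b,\tau]$.
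\end{lemma}

\begin{proof}
For $j<i$ the stopped positions do not change. For $j\ge i$ the unordered pair $\{f(s)+W_{\sigma_j},\,g(t)+W_{\tau_j}\}$ does not change, and neither does $\sigma_n+\tau_n$. This deals with \eqref{T1}.

The integral of a function \eqref{T2} under $[a,\sigma]$ does not depend on $\sigma$. If $q\le s$, this is because $(s+\sigma_j)\wedge q=q$. If $q>s$, the first factor is known at time $q-s$ in the filtration of $W$, while the second is $\psi(\theta_{q-s}W)-\W(\psi)$, so the integral is zero. The same holds for $[b,\tau]$.
\end{proof}

\section{The monotonicity principle}\label{sec:mon}

\textbf{Convention.} Throughout this section, \eqref{Opt} is well posed, $\hat\tau$ is an optimiser, and $\xi$ is the law of $(B,\hat\tau)$ on $\X$.

\begin{theorem}\label{thm:general}
Let $(\Omega,\P)$ be as in Section~\ref{sec:stop}, and let $\kappa$ be a Borel probability kernel from $\Omega$ to $\X$ with $\int\kappa_x\,\P(dx)=\xi$. Put
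\[
\xi_{x,s}=\int\kappa_{x'}\,\P_{x,s}(dx').
\]
Then there is a Borel null set $N\subseteq\Omega$ such that $\xi_{x_1,t_1}+\dots+\xi_{x_k,t_k}$ is unimprovable for all $k\ge1$, all $x_1,\dots,x_k\notin N$ and all $t_1,\dots,t_k\ge0$.
\end{theorem}

The theorem follows from an alternative which does not involve the embedding problem.

\begin{proposition}\label{prop:alt}
Let $Z$ be a Borel subset of a Polish space, and let $x_l:Z\to\Omega$ and $t_l:Z\to\R_+$ be Borel for $1\le l\le k$. Put $\Lambda_z=\sum_{l=1}^k\P_{x_l(z),t_l(z)}$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] There is a Borel null set $N\subseteq\Omega$ which, for every $z\in Z$, contains one of the points $x_1(z),\dots,x_k(z)$.
\item[(ii)] There is a non-zero finite measure $\pi$ on $Z$ with $\int\Lambda_z\,\pi(dz)\le\P$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
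It suffices to treat one $k$ at a time. For
\[
z=(x_1,t_1,\dots,x_k,t_k,\lambda'_z)\in(\Omega\times\R_+)^k\times\mathcal M(\X)
\]
put $\lambda_z=\sum_l\xi_{x_l,t_l}$. Let $Z$ be the set of those $z$ for which $\lambda'_z$ is a competitor of $\lambda_z$ and
\begin{equation}\label{eq:bad}
\text{either}\quad \lambda_z(T_n+|\gamma|)+\lambda'_z(\gamma^-)=\infty,
\qquad\text{or else}\quad \lambda'_z(\gamma)\prec\lambda_z(\gamma).
\end{equation}
This set is Borel because $\T$ is countable. Every measure is a competitor of itself, so every tuple $(x_l,t_l)_l$ whose sum fails to be unimprovable extends to a point of $Z$. Thus case (i) of Proposition~\ref{prop:alt} is the assertion of the theorem, and we have to exclude case (ii).

Let $\pi$ be as in (ii), and put $\lambda=\int\lambda_z\,\pi(dz)$ and $\lambda'=\int\lambda'_z\,\pi(dz)$. Integrating $\kappa$ against the inequality in (ii) gives $\lambda\le\xi$. Hence
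\[
\xi'=\xi-\lambda+\lambda'
\]
is a positive measure and a competitor of $\xi$. By Lemma~\ref{lem:sol} it is the law of a solution. Well-posedness now gives
\[
\lambda(T_n+|\gamma|)+\lambda'(\gamma^-)\le\xi(T_n+|\gamma|)+\xi'(\gamma^-)<\infty .
\]
So the second case of \eqref{eq:bad} holds $\pi$-almost everywhere, and by Fubini's theorem
\[
\xi'(\gamma)-\xi(\gamma)=\int\big(\lambda'_z(\gamma)-\lambda_z(\gamma)\big)\,\pi(dz).
\]
Consider the first coordinate in which the integrand is not almost everywhere zero. It exists because $\pi\neq0$, and in this coordinate the integrand is almost everywhere non-positive. Therefore $\xi'(\gamma)\prec\xi(\gamma)$, contrary to the optimality of $\hat\tau$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alt}}

By (F2) we may assume that $Z$ is a complete separable metric space and that all $x_l$ and $t_l$ are continuous. Say that a Borel function $\phi:\Omega\to[0,1]$ \emph{covers} a set $E\subseteq Z$ if
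\[
\sum_{l=1}^k\phi(x_l(z))\ge1\qquad\text{for all } z\in E .
\]
Let $c(E)$ be the infimum of $\P(\phi)$ over all $\phi$ which cover $E$.

If $c(Z)=0$, choose covers $\phi_p$ of $Z$ with $\P(\phi_p)\le2^{-p}$. Then (i) holds with $N=\{\sum_p\phi_p=\infty\}$. From now on we assume $c(Z)>\eps>0$ and prove (ii).

\smallskip\noindent\emph{Step 1. If $E_p\uparrow E$, then $c(E_p)\uparrow c(E)$.}
Let $\phi_p$ cover $E_p$ with $\P(\phi_p)\le c(E_p)+1/p$. By weak compactness in $L^2(\P)$ and Mazur's lemma, there are convex combinations $\tilde\phi_p$ of $\phi_p,\phi_{p+1},\dots$ which converge almost surely. Each $\tilde\phi_p$ covers $E_p$, so the pointwise limit superior $\phi=\limsup_p\tilde\phi_p$ covers $E$. Hence
\[
c(E)\le\P(\phi)=\lim_p\P(\tilde\phi_p)\le\sup_pc(E_p).
\]
The reverse inequality is clear.

\smallskip\noindent\emph{Step 2. A compact set.}
For each $p$, the space $Z$ is a countable union of closed balls of radius $1/p$. By Step~1 we can therefore choose closed sets $Z\supseteq Z_1\supseteq Z_2\supseteq\cdots$ such that $c(Z_p)>\eps$ and $Z_p$ lies in finitely many of these balls. Any sequence with $z_p\in Z_p$ has a Cauchy subsequence, whose limit belongs to $K=\bigcap_pZ_p$. In particular, $K$ is non-empty and compact.

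\smallskip\noindent\emph{Step 3. For every $\psi\in C_b(\Omega)$ with $\psi\ge0$, some $z\in K$ satisfies $\Lambda_z(\psi)\le k\,\P(\psi)/\eps$.}
Let $D$ be the open set in \eqref{eq:doob}. Since $\P(D)\le\eps<c(Z_p)$, the indicator of $D$ does not cover $Z_p$. So there is $z_p\in Z_p$ for which none of the points $x_l(z_p)$ lies in $D$. By the definition of $D$, we have $\Lambda_{z_p}(\psi)\le k\,\P(\psi)/\eps$. The function $z\mapsto\Lambda_z(\psi)$ is continuous, so any limit point $z\in K$ of $(z_p)$ will do.

\smallskip\noindent\emph{Step 4. Separation.}
As $\psi$ ranges over the non-negative elements of $C_b(\Omega)$, the functions
\[
z\mapsto\Lambda_z(\psi)-k\,\P(\psi)/\eps
\]
form a convex cone in $C(K)$. By Step~3, it is disjoint from the open cone of strictly positive functions. The Hahn--Banach and Riesz theorems give a probability $\pi_0$ on $K$ such that $\int\Lambda_z(\psi)\,\pi_0(dz)\le k\,\P(\psi)/\eps$ for all these $\psi$. Then (ii) holds with $\pi=(\eps/k)\,\pi_0$. \qed

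\subsection{Stop-go pairs relative to the optimiser}\label{sec:rel}

The stronger form of the principle in \cite{BCH20} tests a pair of paths only against the continuations which $\xi$ itself prescribes for them. It follows from Theorem~\ref{thm:general} for a suitable kernel.

For $0\le i\le n$ let $m_i$ be the law of $r_i(B,\hat\tau)$. By the strong Markov property, Lemma~\ref{lem:rep} applies to $r_i(B,\hat\tau)$, the path $\theta_{\hat\tau_i}B$ and the times $(\hat\tau_j-\hat\tau_i)_{j>i}$. Call the resulting raw stopping times $\rho^i_j$. For $y=(f,s_1,\dots,s_i)$, let $\kappa_{(y,\omega)}$ be the law of
\[
\big(f\oplus\omega,\ s_1,\dots,s_i,\ s_i+\rho^i_{i+1}(u,y,\omega),\dots,s_i+\rho^i_n(u,y,\omega)\big)
\]
when $u$ is uniform. This is a version of the conditional law of $(Y,T)$ under $\xi$, given $(r_i,\theta_{T_i}Y)=(y,\omega)$. Let $\sX$ be the disjoint union of $\Sp0,\dots,\Sp n$, and let $m$ be the average of the $m_i$. Then $\int\kappa_x\,\P(dx)=\xi$.

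Let $a=(f,s_1,\dots,s_{i-1},s)\in\Sp i$. Choose $x=(y,\omega)$ with $y=(f\res{s_{i-1}},s_1,\dots,s_{i-1})$ and with $\omega$ extending $\theta_{s_{i-1}}f$. Put $A(a)=\kappa_x(T_i\le s)$. By \eqref{eq:raw}, this number does not depend on the extension, and it equals $\xi_{x,s-s_{i-1}}(T_i\le s)$. For $A(a)<1$ and for $b\in\Sp i$, define
\[
\xi^{\mathrm{go}}_a=\xi_{x,s-s_{i-1}}(\,\cdot\mid T_i>s),\qquad \xi^{\mathrm{stop}}_b=\xi_{(b,\omega),0},
\]
where the second measure does not depend on $\omega$.

\begin{corollary}\label{cor:rel}
The optimiser $\hat\tau$ is supported by a consistent family of Borel sets $\Gamma_i$ with the following property. For all $i$ and all $(a,b)\in\Gamma_i^<\times\Gamma_i$, we have $A(a)<1$, and $\xi^{\mathrm{go}}_a+\xi^{\mathrm{stop}}_b$ is unimprovable.
\end{corollary}

\begin{proof}
Take $N$ from Theorem~\ref{thm:general}. Under $\xi$, almost surely $T_n<\infty$ and $(r_i,\theta_{T_i}Y)\notin N$ for all $i$. Almost surely we also have $A(Y\res s,T_1,\dots,T_{i-1},s)<1$ for all $s\in[T_{i-1},T_i)$. Indeed, as a function of $s$ this is a conditional distribution function of $T_i$, and a random variable almost surely does not exceed the first point where its distribution function equals one. Choose a $\sigma$-compact set $G$ of full measure on which all this holds, and put $\Gamma_i=r_i(G)$.

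For $(a,b)\in\Gamma_i^<\times\Gamma_i$, the measure $\lambda=\xi^{\mathrm{go}}_a+\xi^{\mathrm{stop}}_b$ lies below
\[
\lambda^*=(1-A(a))^{-1}\big(\xi_{x,s-s_{i-1}}+\xi_{x',0}\big)
\]
for suitable $x,x'\notin N$. By Theorem~\ref{thm:general} and scaling, $\lambda^*$ is unimprovable. If $\lambda'$ is a competitor of $\lambda$, then $\lambda^*-\lambda+\lambda'$ is a competitor of $\lambda^*$. Hence $\lambda$ is unimprovable too.
\end{proof}

By construction, $\xi^{\mathrm{go}}_a=[a,\sigma]$ and $\xi^{\mathrm{stop}}_b=[b,\tau]$ for stopping times which depend on $W$ and on an independent randomisation. Up to a shift of time, these are the conditional randomised multi-stopping times of \cite[Section~4.1]{BCH20}. The colour swaps and multi-colour swaps defined there are instances of Lemma~\ref{lem:swap}, so Corollary~\ref{cor:rel} yields \cite[Theorems~5.2 and 5.7]{BCH20}.

The choice of version of $\kappa$ does not matter. If two versions agree off a Borel null set $N_0$, apply Proposition~\ref{prop:alt} with $k=1$ to $Z=\{(x,s):\P_{x,s}(N_0)>0\}$. Case (ii) is impossible, so for almost every $x$ both versions give the same $\xi_{x,s}$ for all $s$.

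\subsection{Proof of Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:rep} to $(B_0,\theta_0B,\hat\tau)$. We obtain raw stopping times $\rho_1\le\dots\le\rho_n$ on $\Omega=([0,1]^n\times\R)\times C_0$ such that
\[
\Phi(u,y,\omega)=\big(y+\omega,\ \rho(u,y,\omega)\big)
\]
has law $\xi$. Let $N$ be the null set given by Theorem~\ref{thm:general} for $\kappa_x=\delta_{\Phi(x)}$. By Lusin's theorem, $\{\rho_n<\infty\}\setminus N$ contains a set $G$ of full measure which is a countable union of compact sets, on each of which $\Phi$ is continuous. Put $\Gamma_i=r_i(\Phi(G))$. These sets are $\sigma$-compact, form a consistent family, and support $\hat\tau$.

Let $a=(f,s_1,\dots,s_{i-1},s)\in\Gamma_i^<$. There is $x=(u,y,\omega)\in G$ such that
\[
(y+\omega)\res s=f,\qquad \rho_j(x)=s_j\le s\quad(j<i),\qquad \rho_i(x)>s .
\]
For $w\in C_0$ put $x^w=(u,y,\omega\res s\oplus w)$. By \eqref{eq:raw}, we have $\rho_j(x^w)=s_j$ for $j<i$ and $\rho_i(x^w)>s$. Hence
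\[
\sigma_j(w)=\rho_j(x^w)-s\qquad(i\le j\le n)
\]
are increasing, strictly positive stopping times of the natural filtration on $C_0$, and $\xi_{x,s}=[a,\sigma]$.

Let $b=(g,t_1,\dots,t_{i-1},t)\in\Gamma_i$. The same construction, starting from $x'\in G$ with $r_i(\Phi(x'))=b$, gives stopping times $0=\tau_i\le\dots\le\tau_n$ with $\xi_{x',t}=[b,\tau]$.

Since $x,x'\notin N$, the measure $[a,\sigma]+[b,\tau]$ is unimprovable. In particular, $\E[\sigma_n+\tau_n]<\infty$ and this measure integrates $|\gamma|$. Suppose that $f(s)=g(t)$. By \eqref{eq:swap} and Lemma~\ref{lem:swap}, the measure $[a,\tilde\sigma]+[b,\tilde\tau]$ is a competitor. So it integrates $\gamma^-$, and its cost is lexicographically at least that of $[a,\sigma]+[b,\tau]$. Thus $\sigma$ and $\tau$ have all the properties listed in Definition~\ref{def:SG} but violate \eqref{eq:SG}. Therefore $(a,b)\notin\SG_i$.
\end{proof}

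\end{document}
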